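\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Proof}{\noindent{\sc Proof}. }
\newcommand{\Proofhint}{\noindent{\sc Proof hint}. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\Ter}{\mathbf{1}}
\newcommand{\Beh}{\mathbf{B}}
\newcommand{\Reg}[2]{\mathsf{Reg}_{#1}#2}
\newcommand{\gt}[1]{\mathsf{get}(#1)}
\newcommand{\st}[2]{\mathsf{set}(#1,#2)}
\newcommand{\pll}{\mathbin{\|}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\body}{\mathit{body}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\cV}{\mathcal{V}}
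\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\free}{\rightsquigarrow}
\newcommand{\sli}{\triangleright}

\begin{document}

\title{On knot-free regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stratifying the regions of a type and effect system is known to be sufficient for the termination of a multi-threaded $\lambda$-calculus with higher-order store. We give a necessary and sufficient condition: all typable programs terminate if and only if Landin's knot cannot be typed in any single region. No order on the regions is needed. We then bound the length of reductions, for types of bounded degree. With $m$ regions it lies at level $m+1$ of the Ackermann hierarchy, and this is optimal, whereas stratification allows only elementary length. For sequential programs we compute the exact level of every terminating region context. The termination criterion remains exact for polymorphic programs over simply typed regions. For polymorphic regions we give a sufficient condition and show that no decidable condition is exact. \\
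\noindent{\bf Keywords} Types and effects. Termination. Reducibility candidates. Ackermann hierarchy.
\end{abstract}

\section{Introduction}

Simple types cease to guarantee termination when functions can be stored. The standard counterexample is Landin's knot \cite{Landin}: a location holds a function which reads that location and calls the result. Type and effect systems \cite{LG} record the {\em regions} of the store that a function may access. Boudol \cite{Boudol} used them to exclude the knot by {\em stratification}: the regions are ordered, and the type of a region may mention only smaller ones. Amadio \cite[theorem 9, corollary 10]{Amadio} proved that stratification entails termination in a multi-threaded calculus which abstracts references, channels, and signals.

We keep Amadio's calculus and typing rules, and ask exactly which region contexts guarantee termination. Suppose the region $r$ holds values of type
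$A_1\act{e_1}\cdots A_j\act{e_j}\alpha$. The knot
$\lambda x_1\ldots\lambda x_j.\gt{r}x_1\cdots x_j$ has this type when
\begin{equation}\label{knot-eq}
\{r\}\cup e_1\cup\cdots\cup e_{j-1}\subseteq e_j~.
\end{equation}
Our main result (corollary \ref{termination}) is that there is no other obstruction: {\em all typable programs terminate if and only if (\ref{knot-eq}) fails for every $r$ and $j$.} The test examines each region separately, and it allows regions to depend on each other cyclically.

Stratification does, however, restrict complexity. For types of bounded degree, we show that stratified programs have reductions of elementary length, while $m$ knot-free regions reach level $m+1$ of the Ackermann hierarchy and no higher. For sequential programs the exact level is given by a rank computed from the context (theorem \ref{length}).

Several later works build on stratification. It has been combined with affine types \cite{ABM}, related to the absence of recursive types in a state-passing translation \cite{Tranquilli}, and extended to explicit substitutions \cite{HV}. Koronkevich and Bowman \cite{KB} stratify the heap by type universes instead of effects. The closest work is that of Demangeon, Hirschkoff, and Sangiorgi \cite{DHS}, who assign levels to references and prove termination by {\em pruning} a program to a pure term. Our proposition \ref{slicing} is a quantitative form of their pruning. We believe that their system already disregards effects in argument position, and we claim no novelty for that relaxation. All these works order the store and give sufficient conditions. In another direction, Koka \cite{Leijen} signals possible divergence when a heap occurs in the type of a value read from it, a local test resembling condition (ii) of theorem \ref{poly}. Elementary and polynomial bounds are known under disciplines derived from linear logic \cite{MA,Madet}. We know of no earlier exact criterion or matching bounds for the type and effect system itself. The model for such a criterion is Mendler's characterisation of the normalising recursive type equations \cite{Mendler}.

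Sections \ref{calculus} and \ref{types} recall the calculus and its types, and define knots. Section \ref{knotfree} proves the termination criterion. Section \ref{lengths} classifies the length of reductions. Section \ref{extensions} treats polymorphism, a direction suggested in the conclusion of \cite{Amadio}, and time. The longer proofs are in appendix \ref{proofs}.

\section{A $\lambda$-calculus with regions}\label{calculus}

We use the calculus of \cite{Amadio}, including thread generation.

\subsection{Syntax}
Regions are written $r,s,\ldots$, and {\em effects} $e,f,g,\ldots$ are finite sets of regions.
\[
\begin{array}{ll}
A::=\Ter\mid\Reg{r}{A}\mid A\act{e}\alpha \qquad \alpha::=A\mid\Beh &\mbox{(types)}\\
M::=x\mid r\mid *\mid\lambda x.M\mid MM\mid\gt{M}\mid\st{M}{M}\mid (M\pll M) &\mbox{(terms)}\\
V::=r\mid *\mid\lambda x.M &\mbox{(values)}
\end{array}
\]
The type $\Beh$ is that of collections of threads. We call $\Ter$, $\Reg{r}{A}$, and $\Beh$ {\em base types}. The multi-set $M_1,\ldots,M_n$ of \cite{Amadio} is written $M_1\pll\cdots\pll M_n$, and a singleton of type $\Beh$ is written $M\pll *$. We abbreviate $(\lambda z.N)M$, with $z$ fresh, as $M;N$. A {\em store} $S$ is a set of pairs $(r,V)$ with $V$ closed. A {\em program} is a pair $(M,S)$ with $M$ closed.

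\subsection{Reduction}
Evaluation contexts and reduction are given by:
\[
E::=[~]\mid EM\mid VE\mid\gt{E}\mid\st{E}{M}\mid\st{V}{E}\mid (E\pll M)\mid (M\pll E)
\]
\[
\begin{array}{llll}
(E[(\lambda x.M)V],S)&\to&(E[[V/x]M],S)\\
(E[\gt{r}],S)&\to&(E[V],S)\quad\mbox{if }(r,V)\in S&\mbox{(a read of $r$)}\\
(E[\st{r}{V}],S)&\to&(E[*],S\cup\{(r,V)\})&\mbox{(a write on $r$).}
\end{array}
\]
A program {\em terminates} if all its reductions are finite. Since stores are cumulative, this semantics simulates references, channels, and signals. All our examples of long or infinite reductions read only the last value written in a region, so they also apply to references.

\section{Types and effects: unstratified case}\label{types}

A {\em region context} $R$ maps finitely many regions to types $A$. All types, including those in $R$, must mention only regions of $\dom(R)$, and $\Reg{r}{A}$ may occur only with $A=R(r)$. We leave $R$ implicit in judgements.

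Subtyping is the least reflexive relation such that $A'\leq A$, $\alpha\leq\alpha'$, and $e\subseteq e'$ imply $(A\act{e}\alpha)\leq(A'\act{e'}\alpha')$. It is transitive. The typing rules are:
\begin{gather*}
\frac{x:A\in\Gamma}{\Gamma\vdash x:(A,\emptyset)}\qquad
\frac{}{\Gamma\vdash r:(\Reg{r}{R(r)},\emptyset)}\qquad
\frac{}{\Gamma\vdash *:(\Ter,\emptyset)}\\[1ex]
\frac{\Gamma,x:A\vdash M:(\alpha,e)}{\Gamma\vdash\lambda x.M:(A\act{e}\alpha,\emptyset)}\qquad
\frac{\Gamma\vdash M:(A\act{g}\alpha,e)\quad\Gamma\vdash N:(A,f)}{\Gamma\vdash MN:(\alpha,e\cup f\cup g)}\\[1ex]
\frac{\Gamma\vdash M:(\Reg{r}{A},e)}{\Gamma\vdash\gt{M}:(A,e\cup\{r\})}\qquad
\frac{\Gamma\vdash M:(\Reg{r}{A},e)\quad\Gamma\vdash N:(A,f)}{\Gamma\vdash\st{M}{N}:(\Ter,e\cup f\cup\{r\})}\\[1ex]
\frac{\Gamma\vdash M:(\alpha,e)\quad\Gamma\vdash N:(\alpha',f)}{\Gamma\vdash M\pll N:(\Beh,e\cup f)}\qquad
\frac{\Gamma\vdash M:(\alpha,e)\quad\alpha\leq\alpha'\quad e\subseteq e'}{\Gamma\vdash M:(\alpha',e')}
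\end{gather*}
Let $\Val(\alpha)$ be the set of closed values $V$ with $\vdash V:(\alpha,\emptyset)$. A program $(M,S)$ is {\em typable with effect $e$} if $\vdash M:(\alpha,e)$ for some $\alpha$, and $V\in\Val(R(r))$ for all $(r,V)\in S$. The context $R$ is {\em stratified} if its regions can be ordered so that each $R(r)$ mentions only regions below $r$.

\subsection{Basic properties of typing and evaluation}
{\em Free reduction} is the following relation on closed terms:
\[
E[(\lambda x.M)V]\free E[[V/x]M],\qquad E[\st{r}{V}]\free E[*],\qquad
E[\gt{r}]\free E[V]\ \mbox{ for all }V\in\Val(R(r)).
\]
Thus a read may return any value of the right type. The following facts are standard. See \cite[proposition 3]{Amadio}; the rule for $\pll$ adds only an immediate case to each induction.

\begin{proposition}[basic properties]\label{basic}
\begin{description}
\item[values] If $\vdash V:(\alpha,e)$ then $V\in\Val(\alpha)$. Also $\Val(\Beh)=\emptyset$ and $\Val(\Reg{r}{A})=\{r\}$.
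\item[substitution] If $\Gamma,x:A\vdash M:(\alpha,e)$ and $V\in\Val(A)$ then $\Gamma\vdash[V/x]M:(\alpha,e)$.
\item[subject reduction] If $\vdash M:(\alpha,e)$ and $M\free M'$ then $\vdash M':(\alpha,e)$. If the step reads or writes $r$ then $r\in e$.
\end{description}
\end{proposition}

In particular, every reduction of a typable program is a free reduction of its term.

\subsection{Recursion}
Every type has a closed {\em default} inhabitant with empty effect:
\[
D_{\Ter}=*,\qquad D_{\Reg{r}{A}}=r,\qquad D_{\Beh}=(*\pll *),\qquad D_{A\act{e}\alpha}=\lambda x.D_\alpha~.
\]
The type of a region $r$ unfolds uniquely as
\begin{equation}\label{spine}
\alpha_0=R(r),\qquad \alpha_{j-1}=A_j\act{e_j}\alpha_j\quad(1\leq j\leq k),\qquad \alpha_k\mbox{ a base type}.
\end{equation}

\begin{definition}[slots and knots]
A {\em slot} of $r$ is a pair $\sigma=(r,j)$ with $1\leq j\leq k$. We set
\[
\body(\sigma)=e_j,\qquad \cost(\sigma)=\{r\}\cup e_1\cup\cdots\cup e_j,\qquad
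\call_\sigma=\gt{r}D_{A_1}\cdots D_{A_j}~.
\]
The slot is {\em available} in $e$ if $\cost(\sigma)\subseteq e$. It is a {\em knot} if $\body(\sigma)=\cost(\sigma)$. The context $R$ is {\em knot-free} if no slot is a knot.
\end{definition}

Note that $\vdash\call_\sigma:(\alpha_j,\cost(\sigma))$, and that being a knot is condition (\ref{knot-eq}). In a knot-free context,
\begin{equation}\label{descent}
\sigma\mbox{ available in }e\quad\mbox{implies}\quad\body(\sigma)\subsetneq e~.
\end{equation}
Stratified contexts are knot-free. So are the following, which cannot be stratified:
\[
r:\Ter\act{\{s\}}\Ter,\ \ s:\Ter\act{\{r\}}\Ter
\qquad\mbox{and}\qquad
r:\Ter\act{\{s\}}(\Ter\act{\{r\}}\Ter),\ \ s:\Ter~.
\]

\begin{proposition}[knots diverge]\label{diverge}
If $\sigma=(r,j)$ is a knot then some typable single-threaded program diverges from the empty store.
\end{proposition}
\Proof
The value $Y=\lambda x_1\ldots\lambda x_j.\gt{r}x_1\cdots x_j$ has type $R(r)$, because its innermost body has effect $\cost(\sigma)=e_j$. The term $\st{r}{Y};\call_\sigma$ stores $Y$ and reaches $\call_\sigma$, which then reduces to itself in $j+1$ steps. \qed

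\section{Types and effects: knot-free case}\label{knotfree}

We use the reducibility method \cite{GLT}. As in \cite{Amadio}, threads are decoupled by running each of them against a saturated store. There are two differences. Our store contains {\em all} typable values, so writes have no invariant to preserve. Also, there is one interpretation for each effect $e$, and the induction is on $e$ rather than on an order of the regions.

\subsection{Interpretation}
Fix $e\subseteq\dom(R)$. By induction on $\alpha$ we define a set $\cV_e(\alpha)\subseteq\Val(\alpha)$ and a set of closed terms $\cT_e(\alpha)$:
\[
\begin{array}{lll}
\cV_e(\alpha)&=\Val(\alpha)&\mbox{if $\alpha$ is a base type,}\\
\cV_e(A\act{f}\alpha)&=\Val(A\act{f}\alpha)&\mbox{if }f\not\subseteq e,\\
\cV_e(A\act{f}\alpha)&=\{V\in\Val(A\act{f}\alpha)\mid VW\in\cT_e(\alpha)\mbox{ for all }W\in\cV_e(A)\}&\mbox{if }f\subseteq e.
\end{array}
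\]
A closed term $M$ is in $\cT_e(\alpha)$ if it has no infinite free reduction and $M\free^* V$ implies $V\in\cV_e(\alpha)$. The second clause reflects the fact that a term of effect $e$ never calls such a function. We say that $r$ is {\em full} for $e$ if $\cV_e(R(r))=\Val(R(r))$.

\subsection{Basic properties of the interpretation}

\begin{proposition}[adequacy]\label{adequacy}
Suppose every $r\in e$ is full for $e$. If $x_1:A_1,\ldots,x_n:A_n\vdash M:(\alpha,f)$ with $f\subseteq e$, and $V_i\in\cV_e(A_i)$ for all $i$, then $[V_1/x_1,\ldots,V_n/x_n]M\in\cT_e(\alpha)$.
\end{proposition}
\Proofhint
By induction on the typing. Fullness is used only for reads. See appendix \ref{proof-adequacy}. \qed

\subsection{Soundness of the interpretation}

\begin{theorem}[soundness]\label{soundness}
If $R$ is knot-free and $e\subseteq\dom(R)$ then every $r\in e$ is full for $e$.
\end{theorem}
\Proof
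We use induction on the cardinality of $e$. By the induction hypothesis and proposition \ref{adequacy}, no closed term with an effect $f\subsetneq e$ has an infinite free reduction.

Take $r\in e$ and unfold $R(r)$ as in (\ref{spine}). Let $j\in\{0,\ldots,k\}$ be the largest index with $e_1\cup\cdots\cup e_j\subseteq e$. We show $\cV_e(\alpha_i)=\Val(\alpha_i)$ for $i=j,\ldots,0$. For $i=j$ this holds by definition, since either $\alpha_j$ is a base type or $e_{j+1}\not\subseteq e$.

Suppose it holds for some $i$ with $1\leq i\leq j$. The slot $(r,i)$ is available in $e$, so $e_i\subsetneq e$ by (\ref{descent}). Let $V\in\Val(\alpha_{i-1})$ and $W\in\cV_e(A_i)$. Then $\vdash VW:(\alpha_i,e_i)$, so $VW$ has no infinite free reduction. By subject reduction, every value it reaches lies in $\Val(\alpha_i)=\cV_e(\alpha_i)$. Hence $V\in\cV_e(\alpha_{i-1})$. \qed

\begin{corollary}[termination]\label{termination}
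For a region context $R$ the following are equivalent.
\begin{enumerate}
\item $R$ is knot-free.
\item No typable closed term has an infinite free reduction.
\item Every typable program terminates.
\item Every typable single-threaded program with empty store terminates.
\end{enumerate}
\end{corollary}
\Proof
Theorem \ref{soundness} and proposition \ref{adequacy}, with $e=\dom(R)$, show that (1) implies (2). Clearly (2) implies (3), and (3) implies (4). Proposition \ref{diverge} shows that (4) implies (1). \qed

\section{The length of reductions}\label{lengths}

In this section stores are finite. Each bound variable is annotated with its {\em simple type}, that is, its type with the effects erased. Every subterm then has a unique simple type. Base types have {\em degree} $0$, and $\deg(A\to\alpha)=1+\max(\deg A,\deg\alpha)$. The degree of a subterm is that of its simple type.

The {\em degree} of a program is the largest degree of a subterm of its term or of a stored value. Reduction does not increase it. The {\em size} of a program is the number of nodes in its term and stored values. We bound the degree throughout, since otherwise pure terms already have reductions of non-elementary length. When $R$ does not mention $\Beh$, we call a program {\em sequential} if it uses neither $\pll$ nor $\Beh$.

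Let $F_2(x)=2^x$ and $F_{k+1}(x)=F_k^x(1)$, where the exponent denotes iteration. A function is {\em of level $k$} if it is bounded by a fixed iterate $F_k^c$, and {\em elementary} if it is of level $2$. Functions of level $k$ are closed under sum, product, and composition, and $F_{k+1}$ is not of level $k$. Since $x\leq F_k^x(1)$, we have
\begin{equation}\label{iterate}
F_k^y(x)\leq F_{k+1}(x+y)~.
\end{equation}

\subsection{The rank of a context}

The following rank plays the role of the nesting depth of loop programs \cite{MR}.

\begin{definition}[rank]
Let $R$ be knot-free and $K\subseteq e\subseteq\dom(R)$. The graph $G(e,K)$ has vertex set $K$. It has an edge $r\to s$ when some slot $\sigma$ of $r$, available in $e$, has $s\in\body(\sigma)$. We put
\[
\rho(e,K)=\max_{K',\sigma}\ \bigl(1+\rho(\body(\sigma),K'\cap\body(\sigma))\bigr),\qquad \max\emptyset=0~.
\]
Here $K'$ ranges over the strongly connected components of $G(e,K)$. The slot $\sigma$ ranges over the slots of regions of $K'$ that are available in $e$ and satisfy $K'\cap\body(\sigma)\neq\emptyset$. The {\em rank} of $R$ is $\rho(\dom(R),\dom(R))$.
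\end{definition}

By (\ref{descent}) the recursion is well founded, and $\rho(e,K)\leq|e|-1$ when $e\neq\emptyset$. The rank is $0$ exactly when $G(\dom(R),\dom(R))$ is acyclic. In particular, stratified contexts have rank $0$.

Let $L_d(n)$ be the supremum of the lengths of the reductions of typable programs of degree at most $d$ and size at most $n$. Let $L^{\rm seq}_d(n)$ be the same supremum over sequential programs.

\begin{theorem}[length]\label{length}
Let $R$ be knot-free, with $m\geq1$ regions and rank $\rho$.
\begin{enumerate}
\item For every $d$, the function $L_d$ is of level $m+1$. If $\rho=0$, it is elementary.
\item If $R$ does not mention $\Beh$, then for every $d$ the function $L_d^{\rm seq}$ is of level $\rho+2$.
\item If moreover $\rho\geq1$, there are $c$ and $d$ such that $L_d^{\rm seq}(cn)\geq F_{\rho+2}(n)$ for all $n\geq1$. Thus $L_d^{\rm seq}$ is not of level $\rho+1$.
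\item For each $m\geq2$, some knot-free context with $m$ regions and without $\Beh$ has rank $m-1$. Thus the level $m+1$ in (1) is optimal.
\end{enumerate}
\end{theorem}

For contexts without $\Beh$ this yields a trichotomy, which holds for multi-threaded programs too. A knot allows divergence. A knot-free context of positive rank allows only primitive recursive lengths, but these can be non-elementary. A context of rank $0$ allows only elementary lengths.

\subsection{Upper bounds}

The first tool reduces the problem to counting reads. It holds in every region context, with or without knots.

\begin{proposition}[counting reads]\label{reads}
For each $d$ there is a monotone elementary function $\ell_d$ with the following property. A reduction with at most $N$ reads, from a typable program of size at most $n$ and degree at most $d$, has length at most $\ell_d(n+N)$.
\end{proposition}
\Proofhint
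Applying the bound for pure terms between consecutive reads would give a tower whose height grows with $N$. Instead we measure terms degree by degree, in the spirit of Howard \cite{Howard}. Between two reads, the measure at degree $k$ is multiplied by a factor depending only on the measure at degree $k+1$. See appendix \ref{proof-reads}. \qed

The second tool removes the parts of a computation that cannot influence the accesses to chosen regions.

\begin{proposition}[slicing]\label{slicing}
Let $(M,S)$ be typable with effect $e$, of size at most $n$ and degree at most $d$. Let $Z\subseteq e$, and let $\cI$ be a non-empty family of subsets of $Z$, closed under taking subsets. Let $\pi$ be a finite free reduction of $M$ such that, whenever $\pi$ reads a value $V$ from a region $r$:
\begin{itemize}
\item if $r\in Z$, then $\body(\sigma)\in\cI$ for every slot $\sigma$ of $r$ available in $e$;
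\item if $r\notin Z$, then $(r,V)\in S$, or $V$ was written on $r$ earlier in $\pi$.
\end{itemize}
Then the steps of $\pi$ can be divided into {\em visible} and {\em hidden} ones, with these properties.
\begin{enumerate}
\item[(a)] Some program, typable with effect $e$, of size at most $(d+5)n$ and degree at most $d+1$, has a reduction with one step for each visible step. This reduction, the {\em slice}, reads no region of $Z$. It reads every other region as often as $\pi$ does.
\item[(b)] A run of consecutive hidden steps is an interleaving of free reductions of disjoint closed subterms of the term from which the run starts. These subterms have effects in $\cI$.
\item[(c)] If $\pi$ comes from a reduction of a sequential program, then the program in (a) is sequential, and one subterm suffices in (b).
\end{enumerate}
\end{proposition}
\Proofhint
Following the pruning of \cite{DHS}, we replace the values read from $Z$, and the computations they start, by default terms. See appendix \ref{proof-slicing}. \qed

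For theorem \ref{length}(1), we slice a term of effect $e$ so that the hidden subterms have effects strictly included in $e$. The slice has no reads, so the number of visible steps is elementary. Each additional region therefore costs one iteration. For (2), we treat the strongly connected components one at a time. The proofs are in appendix \ref{proof-upper}.

\subsection{Lower bounds}

A region can represent a counter $x$ by holding a function which repeats the body of each slot $2^x$ times. Incrementing the counter only wraps that function in an abstraction, so it needs no effect other than the region itself. An edge of $G(e,K)$ transfers a counter from one region to another, and a cycle lets a loop increase its own bound for later use. This gives theorem \ref{length}(3,4), proved in appendix \ref{proof-lower}.

The same construction shows that theorem \ref{length}(2) fails without sequentiality (appendix \ref{proof-threads}).

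\begin{proposition}[threads can raise the level]\label{threads}
There is a knot-free context of rank $1$, without $\Beh$, in which $L_d$ is not of level $3$ for some $d$.
\end{proposition}

\section{Extensions}\label{extensions}

\subsection{Polymorphism}
We add type variables $X$ and types $\forall X.A$, both among the types $A$. We also add values $\Lambda X.M$, terms $M\{A\}$, evaluation contexts $E\{A\}$, and the reduction of $(\Lambda X.M)\{A\}$ to $[A/X]M$. The types in $R$ are closed. The new rules are:
\[
\frac{\Gamma\vdash M:(A,\emptyset)\quad X\mbox{ not free in }\Gamma}{\Gamma\vdash\Lambda X.M:(\forall X.A,\emptyset)}\qquad
\frac{\Gamma\vdash M:(\forall X.A,e)}{\Gamma\vdash M\{A'\}:([A'/X]A,e)}\qquad
\frac{A\leq A'}{\forall X.A\leq\forall X.A'}
\]
Instantiation is impredicative, and $A'$ may mention any region. The regions occurring positively and negatively in a type are defined by
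\[
\mathit{pos}(A\act{f}\alpha)=f\cup\mathit{neg}(A)\cup\mathit{pos}(\alpha),\qquad
\mathit{neg}(A\act{f}\alpha)=\mathit{pos}(A)\cup\mathit{neg}(\alpha)~.
\]
Both sets are empty for variables and base types, and both are unchanged by $\forall X$.

\begin{theorem}[polymorphic termination]\label{poly}
Suppose that for each region $r$, either (i) $R(r)$ is quantifier-free and no slot of $r$ is a knot, or (ii) $r\notin\mathit{pos}(R(r))$. Then every typable polymorphic program terminates.
\end{theorem}

Thus corollary \ref{termination} holds unchanged for polymorphic programs when $R$ is quantifier-free. Condition (ii) covers all stratified polymorphic contexts. The gap that remains for polymorphic regions cannot be closed by a decidable condition.

\begin{proposition}[undecidability]\label{undecidable}
Given a polymorphic context with one region, it is undecidable whether all typable programs terminate.
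\end{proposition}

Both statements are proved in appendix \ref{proof-poly}.

\subsection{Synchrony/Time}
In \cite[section 5.2]{Amadio} the calculus is extended with instants and an else-next operator. Erasing the else branches preserves typing, and maps each step within an instant to a step of the core calculus \cite[proposition 11]{Amadio}. That argument makes no use of stratification. Hence knot-freeness also characterises the contexts in which every typable timed program terminates within the instant.

\section{Conclusion}

Termination in the simple type and effect system is decided by a local test for Landin's knot. An order on the regions is not needed for termination, although it does keep reductions of elementary length. Without such an order, each additional region can raise the length by one level of the Ackermann hierarchy, and by no more in the worst case.

Our classification is incomplete in one respect. For multi-threaded programs in a given context without $\Beh$ and with $1\leq\rho<m-1$, we only place the level between $\rho+2$ and $m+1$. By proposition \ref{threads}, an exact formula will need more than the rank. We have also not treated polymorphism over effects or regions.

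\appendix
\section{Proofs}\label{proofs}

\subsection{Proof of proposition \ref{adequacy} (adequacy)}\label{proof-adequacy}

We omit the index $e$. A value is in $\cT(\alpha)$ exactly when it is in $\cV(\alpha)$. We use three further properties.

\begin{description}
\item[Expansion] A closed non-value is in $\cT(\alpha)$ if all its one-step free reducts are. This is immediate.

\item[Sequencing] Suppose the hole of $E$ is not under $\pll$, $M\in\cT(A)$, and $E[V]\in\cT(\alpha)$ for all $V\in\cV(A)$. Then $E[M]\in\cT(\alpha)$. Indeed, a reduction of $E[M]$ reduces $M$ until $M$ becomes a value.

\item[Subtyping] If $\alpha\leq\alpha'$ then $\cV(\alpha)\subseteq\cV(\alpha')$, and so $\cT(\alpha)\subseteq\cT(\alpha')$. We use induction on the subtyping derivation. Consider $(A\act{g}\alpha)\leq(A'\act{g'}\alpha')$. If $g'\not\subseteq e$, the right-hand type is interpreted by all its values. Otherwise $g\subseteq g'\subseteq e$, and we use $\cV(A')\subseteq\cV(A)$ and $\cT(\alpha)\subseteq\cT(\alpha')$.
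\end{description}

We now use induction on the typing, and write $\theta$ for the substitution. In every rule except abstraction, the effects of the premises are included in $f$, so the induction hypothesis applies to them. Variables and constants are immediate, and subsumption follows from subtyping.

\begin{itemize}
\item Suppose $\lambda x.N$ is given the type $A\act{g}\alpha$. By substitution, $\theta(\lambda x.N)\in\Val(A\act{g}\alpha)$. This suffices if $g\not\subseteq e$. If $g\subseteq e$ and $W\in\cV(A)$, the only reduct of $\theta(\lambda x.N)W$ is $[W/x]\theta N$. It is in $\cT(\alpha)$ by the induction hypothesis, and we conclude by expansion.

\item For an application, two uses of sequencing leave a term $VW$ with $V\in\cV(A\act{g}\alpha)$, $W\in\cV(A)$, and $g\subseteq e$. It is in $\cT(\alpha)$ by definition.

\item For a read, sequencing leaves $\gt{r}$ with $r\in e$. Its reducts lie in $\Val(R(r))$, which is $\cV(R(r))$ by fullness. We conclude by expansion.

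\item For a write, sequencing leaves $\st{r}{V}$, whose only reduct is $*$.

\item A parallel composition never becomes a value. An infinite free reduction of it would give one of a component. \qed
\end{itemize}

\subsection{Proof of proposition \ref{reads} (counting reads)}\label{proof-reads}

We use the following result \cite{Schwichtenberg,Beckmann}. For each $d$, the length of every $\beta$-reduction, also under abstractions, of a simply typed $\lambda$-term of degree at most $d$ is bounded by an elementary function of its size. The result applies to our terms if we regard the constants and the operators $\mathsf{get}$, $\mathsf{set}$, $\pll$ as free variables. This raises the degree by at most $2$.

The {\em height} of a term is the largest number of nodes on a downward path. A $\beta$-step at most squares the size. Hence there is a monotone elementary function $H\geq1$ such that, if a term has degree at most $d$ and height at most $h$, then the term and all its $\beta$-reducts have height at most $H(h)$.

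\paragraph{Cuts.}
We view a program $P$ as a forest, consisting of its term and its stored values. A {\em cut} is a set of occurrences of closed subterms, called {\em marks}, which contains the roots. The {\em piece} at a mark is the subterm at that mark, with the nearest marks below it replaced by constants, called {\em holes}.

Let $C_k$ be the cut consisting of the roots and all closed subterms of degree less than $k$. Let $h_k(P)$ be the largest height of a piece of $C_k$. Thus $h_0(P)$ is the height of the forest.

\paragraph{Claim.} {\em If $P\to^*P'$ without reads and $0\leq k\leq d$, then}
\begin{equation}\label{growth}
h_k(P')\leq H(h_{k+1}(P))\cdot(h_k(P)+1)~.
\end{equation}

Put $H_0=H(h_{k+1}(P))$ and $l=h_k(P)$. Call a term {\em tame} if it and all its $\beta$-reducts have height at most $H_0$. Tameness is preserved by $\beta$-reduction, by passing to a subterm, and by replacing a free variable or a closed subterm with a constant. For the last operation, note that a reduction of the new term lifts to a reduction of the old one, with heights at least as large.

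A {\em chain} of a cut is a sequence of non-root marks of degree exactly $k$, each at a hole of the piece of the preceding one. Call a cut {\em good} if:
\begin{itemize}
\item its non-root marks have degree at most $k$;
\item its pieces are tame;
\item its chains have at most $l$ members.
\end{itemize}
The cut $C_{k+1}$ of $P$ is good. Indeed, its pieces are tame by the choice of $H_0$, and each of its chains lies on a path within one piece of $C_k$. Also, a good cut remains good when a closed subterm of degree less than $k$ is marked.

We show that a step other than a read transforms a good cut into a good cut. Marks are copied along with the subterms containing them. If a piece becomes a bare hole, we identify its two marks, which can only shorten chains.

\begin{itemize}
\item Suppose the redex is $(\lambda x.N)V$, where $\lambda x.N$ has degree greater than $k$. The abstraction is not marked, so it lies in the same piece as the application. Marked subterms of $N$ are closed, so they do not contain $x$. The step is therefore a $\beta$-step in this piece, which copies or erases some holes together with the trees below them. The pieces remain tame, and every chain is a copy of an old chain.

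\item Suppose the redex is $(\lambda x.N)V$, where $\lambda x.N$ has degree at most $k$. Then the redex and $V$ have degree less than $k$, and we first mark both. After the step, the piece at the position of the redex is a subterm of an old piece, with $x$ replaced by holes. The other pieces are copies of old pieces. No chain passes through the position of the redex or through the root of a copy of $V$. So every chain is again a copy of an old chain.

\item Suppose the redex is $\st{r}{V}$. It is replaced by a constant, and $V$ becomes a root unless it is already stored. The piece at $V$ is a subterm of an old piece, and no chain gets longer.
\end{itemize}

Thus $P'$ has a good cut. Consider a path within a piece of the cut $C_k$ of $P'$. Its interior nodes are not closed subterms of degree less than $k$. So the marks of the good cut among them have degree $k$, and they form a chain. These marks divide the path into at most $l+1$ segments, each within a tame piece. This proves (\ref{growth}).

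\paragraph{Conclusion.}
Consider a finite reduction with at most $N$ reads. Let $b_k$ be the largest value of $h_k$ along it.

In $C_{d+1}$ every closed subterm is marked. A step only copies, erases, or splits pieces of this cut, turns variables into holes, or creates the piece $*$. Hence $b_{d+1}\leq n$.

A read at most doubles $h_k$, since it grafts at most one piece onto another. Together with (\ref{growth}), this gives
\[
b_k\leq n\cdot\bigl(4H(b_{k+1})\bigr)^{N+1}\qquad(0\leq k\leq d).
\]
So $b_0$ is bounded by an elementary function of $n+N$.

Finally, each of the at most $N+1$ runs without reads starts from a term of size at most $2^{b_0}$. If we interpret $\mathsf{set}$ as $\lambda x.\lambda y.*$, each step of such a run becomes at least one $\beta$-step. Its length is therefore elementary in $b_0$. \qed

\subsection{Proof of proposition \ref{slicing} (slicing)}\label{proof-slicing}

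We define the {\em negligible} types inductively. Base types are negligible. The type $A\act{g}\alpha$ is negligible if $g\not\subseteq e$, or if $g\in\cI$ and $\alpha$ is negligible. By hypothesis, $R(r)$ is negligible for every $r\in Z$ that $\pi$ reads.

We define a relation $\Gamma\vdash N\sli N':(\alpha,f)$ by reading the typing rules on pairs of terms. In each rule the two sides have the same constructor and related immediate subterms, and subsumption is kept. There are two changes. For $r\in Z$, the rule for $\mathsf{get}$ is replaced by (blind), and the rule (hide) is added:
\[
\frac{\Gamma\vdash N\sli N':(\Reg{r}{A},f)\quad r\in Z}{\Gamma\vdash\gt{N}\sli(\lambda x.D_A)N':(A,f\cup\{r\})}\ \mbox{(blind)}
\qquad
\frac{\vdash N:(\alpha,f)\quad\alpha\mbox{ negligible}\quad f\in\cI}{\Gamma\vdash N\sli D_\alpha:(\alpha,f)}\ \mbox{(hide)}
\]
The occurrences of subterms handled by (hide) in a derivation are called {\em hidden}. They are closed and pairwise disjoint. We use three properties of the relation.
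\begin{itemize}
\item Related terms both have the indicated type and effect, by induction on the derivation.
\item If a closed value $V$ is related to $N'$ at $(A,f)$, then $N'$ is a value, and they are related at $(A,\emptyset)$. This follows by inspecting the last rule other than subsumption, since $\emptyset\in\cI$.
\item The relation is preserved by substituting related closed values for a variable. This is an induction on the derivation, in which (hide) is trivial because its terms are closed.
\end{itemize}

Let $(M',S')$ be obtained from $(M,S)$ by applying (blind) wherever required, without using (hide). Each default term introduced has size at most $d+3$. This gives the bounds on size and degree in (a).

Along $\pi$ we maintain a derivation of $\vdash M\sli M':(\alpha,e)$ for the current terms. We also maintain that, for $r\notin Z$, each value initially in $r$ or written on $r$ so far is related to a value in $r$ in the current store $S'$.

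Let $M=E[\Delta]$, where $\Delta$ is the next redex contracted. If $\Delta$ lies in a hidden subterm, we call the step hidden. By subject reduction, (hide) still applies to that subterm after the step, and the step accesses only regions in $Z$. We leave $(M',S')$ unchanged.

Otherwise the step is visible. Then $M'=E'[\Delta']$, where $E'$ is an evaluation context because values are related to values. Moreover $\Delta\sli\Delta'$ is derived by a rule other than (hide), with an effect included in $e$. We contract $\Delta'$ and check that the results are related.

\begin{itemize}
\item Suppose $\Delta=(\lambda x.N)V$ and $\Delta'=WV'$, where the function is used at a type $A\act{g}\alpha$ with $g\subseteq e$. Before subsumption, $\lambda x.N\sli W$ is derived at some type $A_0\act{g_0}\alpha_0$ below this one, and $V\sli V'$ holds at $(A_0,\emptyset)$.

If the rule used is abstraction, we conclude by substitution. If it is (hide), then $W=\lambda x.D_{\alpha_0}$. Since $g_0\subseteq g\subseteq e$, negligibility gives that $g_0\in\cI$ and that $\alpha_0$ is negligible. As $\vdash[V/x]N:(\alpha_0,g_0)$, the rule (hide) relates $[V/x]N$ to $D_{\alpha_0}$, the reduct of $\Delta'$. In both cases subsumption restores the type and effect of $\Delta$.

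\item Suppose $\Delta=\gt{r}$ with $r\in Z$. Then $\Delta'=(\lambda x.D_{R(r)})r$ reduces to $D_{R(r)}$. The value read is related to it by (hide).

\item Suppose $\Delta=\gt{r}$ with $r\notin Z$. Then $\Delta'=\gt{r}$, and it reads a related value from $S'$.

\item Suppose $\Delta=\st{r}{V}$. Then $\Delta'=\st{r}{V'}$ with $V\sli V'$, and the invariant on the store is preserved.
\end{itemize}

This proves (a). Hidden steps do not change the positions of the hidden subterms, which proves (b).

For (c), the default terms introduced are sequential. We maintain the further invariant that all hidden subterms are values, except possibly one in evaluation position. Initially there are none. In a sequential term the position of the next redex is unique, so a visible step occurs only when all hidden subterms are values. The cases above show that such a step creates at most one hidden non-value, at the position of the redex. \qed

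\subsection{Proof of theorem \ref{length}(1,2) (upper bounds)}\label{proof-upper}

It suffices to bound finite reductions. We first record an iteration principle.

\medskip\noindent
$(\dagger)$ {\em Suppose a reduction from a program of size at most $n$ has at most $L$ distinguished steps. Suppose every run of other steps has length bounded by a fixed function $g$ of level $k$, applied to the size of the program where the run starts. Then the whole length is bounded by a function of level $k+1$ of $n+L$.}
\medskip

We may take $g$ monotone. A step at most squares the size, so after $t$ steps the size is at most $2^{2^u}$, where $u=n+t$. One run followed by one distinguished step takes $u$ to at most $u+1+g(2^{2^u})\leq F_k^c(u)$, for a constant $c$. By (\ref{iterate}), the final value of $u$ is at most $F_k^{c(L+1)}(n)\leq F_{k+1}(n+c(L+1))$.

\paragraph{The bound in terms of $m$.}
We show, by induction on $j=1,\ldots,m$, that a bound of level $j+1$ holds for the typable programs $(M_1\pll\cdots\pll M_q,S)$ in which each $M_i$ has an effect $e_i$ with at most $j$ elements. The case $j=m$, $q=1$ is the first assertion of (1).

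By subsumption we may assume $|e_i|=j$. A reduction of the program projects to a free reduction of each $M_i$. We slice this projection, with empty initial store, taking $Z=e=e_i$ and taking for $\cI$ the proper subsets of $e_i$. The hypothesis of proposition \ref{slicing} holds by (\ref{descent}). The slices have no reads. By proposition \ref{reads}, the total number of visible steps is therefore at most $L=n\cdot\ell_{d+1}((d+5)n)$, which is elementary.

If $j=1$, the hidden subterms have empty effect, so all reads are visible. A second use of proposition \ref{reads} gives an elementary bound.

If $j>1$, consider a run of hidden steps. It is a reduction of the parallel composition of the hidden subterms, with the current store. This program is no larger than the current one, and its components have effects with at most $j-1$ elements. We conclude by the induction hypothesis and $(\dagger)$.

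\paragraph{The bound in terms of the rank.}
We prove the following for all $K\subseteq e$ and all $d$, by induction on $|e|$.
\begin{quote}
Consider the sequential programs of effect $e$, degree at most $d$, and size at most $n$. Their reductions $\pi$ that read only regions in $K$ have length bounded by a function of $n$ of level $\rho(e,K)+2$.
\end{quote}
Taking $e=K=\dom(R)$ gives (2).

Write $\rho'=\rho(e,K)$. List the strongly connected components of $G(e,K)$ as $K_1,\ldots,K_q$, so that no edge goes from a component to an earlier one. Let $N_i$ be the number of reads of $\pi$ in $K_i$. By proposition \ref{reads}, it suffices to bound each $N_i$ by a function of level $\rho'+2$. We do this by induction on $i$. Put $U=K_1\cup\cdots\cup K_{i-1}$.

First slice $\pi$ with $Z=e\setminus(U\cup K_i)$, taking for $\cI$ all subsets of $Z$. A region of $Z$ that is read lies in a later component. The bodies of its available slots therefore avoid $U\cup K_i$, as proposition \ref{slicing} requires. The slice $\pi'$ is a reduction of a sequential program of effect $e$, size $O(n)$, and degree at most $d+1$. It reads only regions in $U\cup K_i$, and it reads them as often as $\pi$ does.

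Let $\Sigma$ be the set of slots of regions of $K_i$ that are available in $e$. Their bodies avoid $U$. Now slice $\pi'$ with $Z=e\setminus U$, taking for $\cI$ the empty set and the subsets of $\body(\sigma)$ for $\sigma\in\Sigma$. The regions of $Z$ read by $\pi'$ lie in $K_i$, so proposition \ref{slicing} applies again. By proposition \ref{reads}, the number $L$ of visible steps of $\pi'$ is elementary in $n+N_1+\cdots+N_{i-1}$. So $L$ is bounded by a function of $n$ of level $\rho'+2$. There are two cases.

\begin{itemize}
\item Suppose $K_i\cap\body(\sigma)=\emptyset$ for all $\sigma\in\Sigma$. Then no hidden step is a read, so $N_i\leq L$.

\item Otherwise $\rho'\geq1$, and $\rho(\body(\sigma),K_i\cap\body(\sigma))\leq\rho'-1$ for all $\sigma\in\Sigma$. By proposition \ref{slicing}(c), a run of hidden steps is a reduction of one sequential subterm with the current store. This subterm has effect $\body(\sigma)\subsetneq e$ for some $\sigma\in\Sigma$, and the run reads only regions in $K_i\cap\body(\sigma)$. By the induction hypothesis on $|e|$, these runs have a bound of level $\rho'+1$. By $(\dagger)$, the length of $\pi'$, and hence $N_i$, has a bound of level $\rho'+2$.
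\end{itemize}

If $\rho'=0$, only the first case occurs. That case uses neither sequentiality nor the induction on $|e|$. This proves the second assertion of (1). \qed

\subsection{Proof of theorem \ref{length}(3,4) (lower bounds)}\label{proof-lower}

\paragraph{The programs.}
For each region $r$, with $R(r)$ unfolded as in (\ref{spine}), we define terms $\nxt_j[w]$ of type $\alpha_j$, where $w$ has type $\alpha_j$:
\[
\nxt_k[w]=w,\qquad
\nxt_{j-1}[w]=\lambda y.\bigl(wy;\,(\lambda w'.\nxt_j[w'])(wy)\bigr)~.
\]
Put $\inc_r=(\lambda w.\st{r}{\nxt_0[w]})\,\gt{r}$. It has type and effect $(\Ter,\{r\})$.

For $e\subseteq\dom(R)$, let $\run_e$ be the sequential composition of:
\begin{itemize}
\item the terms $\inc_r$, for all $r\in e$;
\item $m$ {\em rounds}, each consisting of the terms $\call_\sigma$ for all slots $\sigma$ available in $e$;
\item the value $*$.
\end{itemize}
Then $\vdash\run_e:(\Ter,e)$. The {\em numerals} of $r$ are the closed values $\overline{x}_j$ of type $\alpha_j$ given by
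\[
\overline{0}_k=D_{\alpha_k},\qquad
\overline{0}_{j-1}=\lambda y.(\run_{e_j};\overline{0}_j),\qquad
\overline{x+1}_j=\nxt_j[\overline{x}_j]~.
\]

We start with the store holding in each region its numeral $\overline{0}_0$, and we always read the most recent value. All executions terminate, by corollary \ref{termination}. Let $x_r$ be the number of executions of $\inc_r$ so far. The most recent value in $r$ is then the numeral of $x_r$, and these counters never decrease.

By induction on $x$, applying $\overline{x}_{j-1}$ to a value executes $\run_{e_j}$ exactly $2^x$ times and returns $\overline{x}_j$. Consequently:
\begin{equation}\label{callfact}
\mbox{if $\sigma$ is a slot of $r$ and $x_r\geq x$, then $\call_\sigma$ executes $\run_{\body(\sigma)}$ at least $2^x$ times.}
\end{equation}

\paragraph{Their growth.}
Define $a_1(x)=x+1$ and $a_{j+1}(x)=a_j^{2^x}(x)$. These functions are monotone, and $a_j(x)>x$. Moreover $a_j\geq F_j$ for $j\geq2$. Indeed $a_2(x)=x+2^x$, and $a_{j+1}(x)\geq a_j^{x}(a_j(x))\geq F_j^x(1)$.

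We claim that for $\emptyset\neq K\subseteq e$ there is a region $r\in K$ such that each execution of $\run_e$ raises $x_r$ from $x$ to at least $a_{\rho(e,K)+1}(x)$. We use induction on $\rho'=\rho(e,K)$.

If $\rho'=0$, any $r\in K$ will do, since $\run_e$ contains $\inc_r$. Otherwise, choose $K'$ and $\sigma$ attaining the maximum in the definition of $\rho'$. The induction hypothesis gives a region $r\in K'\cap\body(\sigma)$ such that $\run_{\body(\sigma)}$ raises $x_r$ at least as much as $a_{\rho'}$ does.

Since $K'$ is strongly connected, $G(e,K)$ has a path $r=s_0\to\cdots\to s_l$ with $l<m$, where $\sigma$ is a slot of $s_l$. Let $x$ be the value of $x_r$ when $\run_e$ starts. We show that $x_{s_i}\geq x$ after round $i$; for $i=0$ this is clear. Round $i\geq 1$ calls a slot of $s_{i-1}$ whose body contains $s_i$. By (\ref{callfact}), this call executes $\inc_{s_i}$ at least $2^x$ times.

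Round $l+1$ calls $\sigma$, and so it executes $\run_{\body(\sigma)}$ at least $2^x$ times. This raises $x_r$ to at least $a_{\rho'}^{2^x}(x)=a_{\rho'+1}(x)$, which proves the claim.

Now compose $n+1$ copies of $\run_{\dom(R)}$ in sequence. With the initial store, this is a sequential program of size $O(n)$ and of degree independent of $n$. It raises some counter to at least
\[
a_{\rho+1}^{n+1}(0)\geq F_{\rho+1}^n(1)=F_{\rho+2}(n)~.
\]
Each increment takes at least one step, which proves (3).

\paragraph{A context of rank $m-1$.}
Put $f_j=\{r_1,\ldots,r_j\}$, and let
\[
R(r_1)=\Ter\act{\{r_2\}}\Ter\act{\{r_3\}}\cdots\act{\{r_m\}}\Ter,\qquad
R(r_j)=\Ter\act{f_{j-1}}\Ter\quad(2\leq j\leq m),
\]
where arrows associate to the right. No region occurs in its own type, so $R$ is knot-free.

For $2\leq i\leq j$, the slots $(r_1,i-1)$ and $(r_i,1)$ both have cost $f_i$. They give edges $r_1\to r_i$ and $r_i\to r_1$ in $G(f_j,f_j)$, which is therefore strongly connected. The slot $(r_j,1)$ has body $f_{j-1}$, so $\rho(f_j,f_j)\geq1+\rho(f_{j-1},f_{j-1})$. Hence $R$ has rank $m-1$, which proves (4). \qed

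\subsection{Proof of proposition \ref{threads} (threads can raise the level)}\label{proof-threads}

Take the context
\[
p:\Ter\act{\{q,s\}}\Ter,\qquad q:\Ter\act{\{p,t\}}\Ter,\qquad
s:\Ter\act{\{p,q,t\}}\Ter,\qquad t:\Ter\act{\{p,q,s\}}\Ter~.
\]
Each region has one slot, which we name after the region. The context is knot-free, and its graph has a cycle. No slot is available in $\{q,s\}$ or in $\{p,t\}$. Only $p$ is available in $\{p,q,s\}$, and only $q$ in $\{p,q,t\}$. So all four bodies have acyclic graphs, and the rank is $1$.

We use the terms and the initial store of appendix \ref{proof-lower}. Let $\mu$ be the least of the four counters. By (\ref{callfact}), an execution of $\run_{\{p,q,s\}}$ raises $x_q$ and $x_s$ to at least $2^\mu$. Likewise, an execution of $\run_{\{p,q,t\}}$ raises $x_p$ and $x_t$ to at least $2^\mu$. So one execution of each takes $\mu$ to at least $2^\mu$.

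The threads $\call_t$ and $\call_s$ execute these two terms, respectively, at least $2^\mu$ times each. Schedule the two threads so that complete executions alternate. The pair then takes $\mu$ to at least $F_2^{\mu+1}(\mu)\geq F_3(\mu)$.

Now put $n+1$ such pairs in parallel, and schedule them one after the other. This program has size $O(n)$ and fixed degree. It raises $\mu$ to at least $F_3^{n+1}(0)=F_4(n)$. \qed

\subsection{Proofs of theorem \ref{poly} and proposition \ref{undecidable} (polymorphism)}\label{proof-poly}

Typing and subtyping are stable under type substitution, and proposition \ref{basic} extends as usual.

An {\em environment} $\eta$ assigns to each type variable a closed type $A'$ and an arbitrary set $C\subseteq\Val(A')$. Write $\alpha\eta$ for the closed type obtained by substituting the types of $\eta$ in $\alpha$. We define $\cV_e^\eta(\alpha)\subseteq\Val(\alpha\eta)$ and $\cT_e^\eta(\alpha)$ by the previous clauses and two new ones:
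\begin{itemize}
\item $\cV_e^\eta(X)$ is the set that $\eta$ assigns to $X$.
\item $\cV_e^\eta(\forall X.A)$ is the set of $V\in\Val((\forall X.A)\eta)$ such that $V\{A'\}\in\cT_e^{\eta[X\mapsto(A',C)]}(A)$ for all closed $A'$ and all $C\subseteq\Val(A')$.
\end{itemize}
An induction on $A$ gives
\begin{equation}\label{typesubst}
\cV_e^\eta([A'/X]A)=\cV_e^{\eta[X\mapsto(A'\eta,\,\cV_e^\eta(A'))]}(A)~.
\end{equation}

Proposition \ref{adequacy} now holds for every $\eta$, with the types of $\eta$ substituted in the term. The old cases are unchanged, and subtyping passes through the quantifier. Type abstraction follows from the induction hypothesis for $\eta[X\mapsto(A',C)]$ and expansion. Type application follows from sequencing and (\ref{typesubst}).

\paragraph{Theorem \ref{poly}.}
It suffices to show, by induction on $|e|$, that each $r\in e$ is full for $e$. If $r$ satisfies (i), the proof of theorem \ref{soundness} applies unchanged. Suppose $r$ satisfies (ii), and put $e'=e\setminus\{r\}$. We show, by simultaneous induction on $\alpha$ and for all $\eta$:
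\[
r\notin\mathit{pos}(\alpha)\ \mbox{ implies }\ \cV_{e'}^\eta(\alpha)\subseteq\cV_e^\eta(\alpha),\qquad
r\notin\mathit{neg}(\alpha)\ \mbox{ implies }\ \cV_e^\eta(\alpha)\subseteq\cV_{e'}^\eta(\alpha)~.
\]
Variables, base types, and quantifiers are immediate. Consider $A\act{f}\alpha'$. If $f\subseteq e'$, both inclusions follow from the induction hypothesis for $A$ and $\alpha'$. If $f\not\subseteq e'$, the interpretation for $e'$ consists of all values, which gives the second inclusion. For the first inclusion we have $r\notin f$. Then $f\not\subseteq e$, and both interpretations consist of all values.

By the induction hypothesis on $|e|$, adequacy holds for $e'$. Applying it to closed values gives
\[
\Val(R(r))\subseteq\cV_{e'}(R(r))\subseteq\cV_e(R(r))~.
\]
So $r$ is full for $e$. \qed

\paragraph{Proposition \ref{undecidable}.}
It is undecidable whether a closed type $T$ of System F is inhabited \cite{Lob}. Give all arrows of $T$ the empty effect, and take
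\[
R(r)=T\act{\emptyset}(\Ter\act{\{r\}}\Ter)~.
\]
We show that all typable programs terminate exactly when $T$ is not inhabited.

Suppose a closed term of System F has type $T$. It is typable with empty effect, and it evaluates to some $W\in\Val(T)$. The value $\lambda x.\lambda y.\gt{r}xy$ has type $R(r)$. With this value stored in $r$, the term $\gt{r}\,W\,*$ diverges.

Suppose $T$ is not inhabited. Then $\Val(T)=\emptyset$, because any element of $\Val(T)$ could be turned into an inhabitant as follows. Erase the effects, and replace all base types by $\forall X.X\to X$. Replace constants, writes, and parallel compositions by the polymorphic identity, and replace reads by $\lambda x.\lambda y.y$.

Since $\Val(T)=\emptyset$, the condition defining $\cV_{\{r\}}(R(r))$ is vacuous. So $r$ is full for $\{r\}$, and by adequacy every typable program terminates. \qed

\end{document}
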